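\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma\mathrm{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that linear sets of rank $4$ in $\PG(1,q^4)$ are simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csajb\'ok, Marino and Polverino proved that the $\F_q$-linear sets of rank $4$ of $\PG(1,q^4)$ with maximum field of linearity $\F_q$ are simple. We give a short, self-contained proof based on a dimension count for skew-Hermitian forms.
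\end{abstract}

\section{Introduction}

Let $W$ be a $2$-dimensional vector space over $\F_{q^n}$. An $\F_q$-subspace $U$ of $W$ of dimension $k$ defines the \emph{$\F_q$-linear set of rank $k$}
\[L_U=\{\la {\bf u}\ra_{\F_{q^n}}\colon {\bf u}\in U,\ {\bf u}\neq{\bf 0}\}\]
of the line $\PG(W,\F_{q^n})=\PG(1,q^n)$. Its \emph{maximum field of linearity} is the largest field $\F_{q^t}$ such that $L_U$ can be defined by an $\F_{q^t}$-subspace. The survey \cite{OP} describes the role of linear sets in finite geometry.

The set $L_U$ need not determine $U$, even up to semilinear maps. Following \cite{CMP}, a linear set $L_U$ with maximum field of linearity $\F_q$ is \emph{simple} if every $\F_q$-subspace $V$ with $L_V=L_U$ and $\dim_q V=\dim_q U$ lies in the $\G(2,q^n)$-orbit of $U$. Non-simple linear sets of rank $n$ were found in \cite{CZ} for $n=5$ and $n>6$. Csajb\'ok, Marino and Polverino \cite[Theorem 4.5]{CMP} showed that there are none for $n=4$. Their proof has two steps, in which $U^\perp$ denotes the dual of $U$ (cf.\ Section \ref{dual}).
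\begin{enumerate}
\item[(I)] If $L_V=L_U$, then $V$ is a scalar multiple of $U$ or of $U^\perp$.
\item[(II)] The subspaces $U$ and $U^\perp$ lie in the same $\G(2,q^4)$-orbit.
\end{enumerate}
In \cite{CMP}, step (I) is obtained from power sums, congruences between exponents and a case analysis. Pepe \cite{Pepe} later proved it again, as part of a classification for all $n$ which rests on the principal minors of Dickson matrices. For step (II) we know only the original proof. It solves a system of four equations in several cases, and finds an invertible solution by studying the rank and the vertex of a quadric of $\PG(3,q^4)$.

In this paper we keep the two steps and shorten both. The main new point concerns (II). The skew-Hermitian forms on $W$ make up an $8$-dimensional $\F_q$-space, while the alternating forms on $U$ make up a $6$-dimensional one. So there is a pencil of skew-Hermitian forms whose traces vanish on $U$. A non-degenerate form with this property maps $U$ to $U^\perp$, and if the pencil has no such member, then one can be written down at once (cf.\ Lemma \ref{forms}). This replaces both the system and the quadric. For (I) we use principal minors, as Pepe does, but we prove their invariance in a few lines (cf.\ Lemma \ref{minors}) and need no classification of matrices. The resulting proof (cf.\ Theorem \ref{main}) uses only linear algebra and Hilbert's Theorem 90. It is the same in all characteristics and needs no hypothesis on the field of linearity. Section \ref{further} contains some complements, which the proof does not use.

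\section{Definitions and preliminary results}

We write $\Tr$ and $\N$ for the trace and the norm from $\F_{q^n}$ to $\F_q$. By Hilbert's Theorem 90, the elements of norm $1$ are the powers $\lambda^{q-1}$ with $\lambda\in\F_{q^n}^*$.

\subsection{Adjoint polynomials and dual subspaces}
\label{dual}

Let $\dim_q U=n$. Since $|L_U|\leq (q^n-1)/(q-1)$, some point of the line is not in $L_U$. In any coordinates in which this point is $\la(0,1)\ra_{\F_{q^n}}$, we have
\[U=U_f=\{(x,f(x))\colon x\in\F_{q^n}\}\]
for a unique $q$-polynomial $f(x)=\sum_{i=0}^{n-1}a_ix^{q^i}$ over $\F_{q^n}$. We write $L_f$ for $L_{U_f}$. The \emph{adjoint} $\hat f$ is the $q$-polynomial defined by $\Tr(yf(x))=\Tr(x\hat f(y))$. For $\lambda\in\F_{q^n}^*$ we put $f_\lambda(x)=f(\lambda x)/\lambda$.

Let $\eta((x,y),(x',y'))=xy'-yx'$. The \emph{dual} $U^\perp$ is the orthogonal complement of $U$ with respect to the non-degenerate $\F_q$-bilinear form $\Tr\circ\,\eta$. It has dimension $n$, and the definitions give
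\begin{equation}
\label{basic}
U_{f_\lambda}=\lambda^{-1}U_f,\qquad U_{\hat f}=U_f^\perp.
\end{equation}

\subsection{Principal minors of Dickson matrices}

The \emph{Dickson matrix} of $f$ is $D_f=(a_{j-i}^{q^i})_{0\leq i,j<n}$, with subscripts modulo $n$. If $e_0,\ldots,e_{n-1}$ is an $\F_q$-basis of $\F_{q^n}$, then the Moore matrix $M=(e_j^{q^i})$ is invertible, and $M^{-1}D_fM$ is the matrix of the $\F_q$-linear map $f$ in this basis (see also \cite{WL}). In particular $\det D_f\in\F_q$, and $\det D_f=0$ exactly when $f$ has a non-zero root in $\F_{q^n}$.

The next lemma is one implication of \cite[Theorem 8]{Pepe}. There it is derived from the multiplicities of the points of a determinantal variety. We use instead the familiar device of taking $(q-1)$-th powers.

\begin{lemma}
\label{minors}
If $L_f=L_g$, then the corresponding principal minors of $D_f$ and $D_g$ are equal.
\end{lemma}
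\begin{proof}
The polynomial
\[\chi_f(Y)=\det\bigl(\diag(Y,Y^q,\ldots,Y^{q^{n-1}})-D_f\bigr)\]
is monic of degree $(q^n-1)/(q-1)$. For $m\in\F_{q^n}$, the value $\chi_f(m)$ is the Dickson determinant of $mx-f(x)$. So it lies in $\F_q$, and it is zero exactly when $\la(1,m)\ra_{\F_{q^n}}\in L_f$. Hence $\chi_f^{q-1}$ and $\chi_g^{q-1}$ agree on $\F_{q^n}$. They have degree $q^n-1$, so they are the same polynomial, and $\chi_f=\chi_g$ because both are monic. The principal minor of $D_f$ with index set $I$ is $(-1)^{|I|}$ times the coefficient of $\prod_{i\notin I}Y^{q^i}$ in $\chi_f$, since these monomials are distinct.
\end{proof}

\section{Linear sets of rank 4 of $\PG(1,q^4)$}

In this section $n=4$ and $\bar x=x^{q^2}$.

\subsection{Subspaces with the same linear set}

Step (I) is the following statement, cf.\ \cite[Proposition 4.2]{CMP}. As in that paper, the two alternatives come from the two roots of a quadratic equation.

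\begin{proposition}
\label{two}
Let $f$ and $g$ be $q$-polynomials over $\F_{q^4}$ with $L_f=L_g$. Then $g=f_\lambda$ or $g=(\hat f)_\lambda$ for some $\lambda\in\F_{q^4}^*$.
\end{proposition}
\begin{proof}
By Lemma \ref{minors}, $f$ and $g$ have the same term $a_0x$. Subtracting it from both changes neither the hypothesis nor the conclusion. So we may write $f=[a,b,c]$ and $g=[a',b',c']$, where $[a,b,c]$ stands for $ax^q+bx^{q^2}+(cx)^{q^3}$. With $u=\lambda^{q-1}$ we have
\[
\hat f=[c,\bar b,a],\qquad f_\lambda=[ua,\,u^{1+q}b,\,c/u],\qquad
D_f=\begin{pmatrix}
0&a&b&c^{q^3}\\
c&0&a^q&b^q\\
\bar b&c^q&0&a^{q^2}\\
a^{q^3}&b^{q^3}&c^{q^2}&0
\end{pmatrix}.
\]
The principal minors with index sets $\{0,1\}$ and $\{0,2\}$ give
\begin{equation}
\label{inv}
ac=a'c',\qquad b\bar b=b'\bar{b'}.
\end{equation}
In particular $b=0$ if and only if $b'=0$. Put
\[
(s,t)=\begin{cases}
(a^{1+q}\bar b,\ c^{1+q}b)&\text{if } b\neq0,\\
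(\N(a),\ \N(c))&\text{if } b=0,
\end{cases}
\]
and define $(s',t')$ from $g$ in the same way. If $b\neq0$, then the principal minor with index set $\{0,1,2\}$ is $s+t$. If $b=0$, then $\det D_f=(ac)^{1+q^2}+(ac)^{q+q^3}-(s+t)$. Thus Lemma \ref{minors} and \eqref{inv} give $s+t=s'+t'$, and \eqref{inv} gives $st=s't'$. So $(s',t')$ is $(s,t)$ or $(t,s)$. Replacing $f$ by $\hat f$ preserves \eqref{inv} and interchanges $s$ and $t$, so we may assume $s=s'$ and $t=t'$. Then $a=0$ if and only if $a'=0$, and $c=0$ if and only if $c'=0$.

If $a=c=0$, then \eqref{inv} and Hilbert's Theorem 90 over $\F_{q^2}$ give $b'=\lambda^{q^2-1}b$ for some $\lambda\neq 0$, that is, $g=f_\lambda$. Otherwise, by \eqref{inv} there is $u\neq0$ with $a'=ua$ and $c'=c/u$, and one of the equations $s=s'$, $t=t'$ has non-zero sides. If $b=0$, this equation says that $\N(u)=1$. If $b\neq0$, it says that $u^{1+q}=b'/b$ (note that $\bar b/\bar{b'}=b'/b$), and again $\N(u)=(b'/b)^{1+q^2}=1$. Hence $u=\lambda^{q-1}$ for some $\lambda$, and $g=f_\lambda$.
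\end{proof}

\subsection{Skew-Hermitian forms and semilinear maps between $U$ and $U^\perp$}

Let $Z=\{z\in\F_{q^4}\colon z+\bar z=0\}$. This is a $2$-dimensional $\F_q$-space in every characteristic. It is closed under multiplication by $\F_{q^2}$, and $\Tr$ vanishes on it. By comparing dimensions we get, for $w\in\F_{q^4}$,
\begin{equation}
\label{Z}
\Tr(zw)=0\ \text{ for all } z\in Z\quad\Longleftrightarrow\quad w\in\F_{q^2}.
\end{equation}
A map $h\colon W\times W\to\F_{q^4}$ is a \emph{skew-Hermitian form} if it is $\F_{q^4}$-linear in the first argument and $h({\bf v},{\bf u})=-\overline{h({\bf u},{\bf v})}$. A non-zero degenerate form factors through the $1$-dimensional quotient of $W$ by its radical. So it equals $z\,\ell({\bf u})\overline{\ell({\bf v})}$ for some non-zero $z\in Z$ and some non-zero $\F_{q^4}$-linear form $\ell$.

\begin{lemma}
\label{forms}
For every $4$-dimensional $\F_q$-subspace $U$ of $W$ there is a non-degenerate skew-Hermitian form $h$ on $W$ such that $\Tr h({\bf u},{\bf v})=0$ for all ${\bf u},{\bf v}\in U$.
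\end{lemma}
\begin{proof}
The matrix of a skew-Hermitian form is given by two diagonal entries in $Z$ and one further entry in $\F_{q^4}$. So these forms make up an $\F_q$-space of dimension $8$. Since $h({\bf u},{\bf u})\in Z$, the restriction of $\Tr\circ\,h$ to $U$ is an alternating $\F_q$-bilinear form, and such forms make up a space of dimension $6$. Therefore the space $\cH$ of those $h$ for which this restriction is zero has dimension at least $2$.

Suppose that every form in $\cH$ is degenerate. Take two $\F_q$-independent forms $h_i=z_i\,\ell_i({\bf u})\overline{\ell_i({\bf v})}$, $i=1,2$, in $\cH$. If $\ell_1$ and $\ell_2$ were independent, then $h_1+h_2$ would have the invertible matrix $\diag(z_1,z_2)$ in the coordinates $\ell_1,\ell_2$. So we may take $\ell_1=\ell_2=\ell$, and then $z_1,z_2$ is a basis of $Z$. By \eqref{Z}, $\ell({\bf u})\overline{\ell({\bf v})}\in\F_{q^2}$ for all ${\bf u},{\bf v}\in U$. After multiplying $\ell$ by a non-zero scalar we thus have $\ell(U)\subseteq\F_{q^2}$.

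In particular $\ker\ell$ is a point of $L_U$. Choose as first coordinate on $W$ a linear form whose kernel is a point outside $L_U$, and as second coordinate $\ell$. Then $U=U_f$, where $f(x)=\sum_{i=0}^3 a_ix^{q^i}$ takes its values in $\F_{q^2}$. Comparing coefficients in $f(x)=\overline{f(x)}$ gives $a_3=\bar a_1$. After the change of coordinates $(x,y)\mapsto(x,y-a_0x)$ we therefore have
\[f(x)=ax^q+bx^{q^2}+a^{q^2}x^{q^3}.\]
Let $A=a^q$ if $a\neq0$, and $A=1$ if $a=0$. As $\Tr(w^q)=\Tr(w)$, in both cases
\[
\Tr\bigl(Af(x)\bar{x'}\bigr)=\Tr\bigl(Ab\,\bar x\bar{x'}\bigr)+\Tr\bigl(a^{1+q}(x^q\bar{x'}+\bar x\,x'^{\,q})\bigr),
\]
which is symmetric in $x$ and $x'$. Hence the non-degenerate skew-Hermitian form
\[h((x,y),(x',y'))=Ay\bar{x'}-\overline{Ay'\bar x}\]
belongs to $\cH$, a contradiction.
\end{proof}

\begin{theorem}
\label{main}
Let $U$ and $V$ be $4$-dimensional $\F_q$-subspaces of $W=\F_{q^4}^2$ with $L_U=L_V$. Then $U$ and $V$ lie in the same $\G(2,q^4)$-orbit. In particular, every $\F_q$-linear set of rank $4$ of $\PG(1,q^4)$ with maximum field of linearity $\F_q$ is simple.
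\end{theorem}
\begin{proof}
Choose coordinates in which $U=U_f$ and $V=U_g$. By Proposition \ref{two} and \eqref{basic}, $V$ is a non-zero scalar multiple of $U$ or of $U^\perp$. It remains to map $U$ onto $U^\perp$.

Let $h$ be as in Lemma \ref{forms}. For ${\bf v}\in W$ let $\varphi({\bf v})$ be the unique vector such that
\[\eta({\bf u},\varphi({\bf v}))=h({\bf u},{\bf v})\quad\text{for all }{\bf u}\in W.\]
The map $\varphi$ is semilinear with automorphism $x\mapsto\bar x$, and it is invertible because $h$ is non-degenerate. The choice of $h$ gives $\varphi(U)\subseteq U^\perp$, and both spaces have dimension $4$.
\end{proof}

\begin{remark}\rm
Two features of Lemma \ref{forms} have counterparts in the proof of \cite[Theorem 4.5]{CMP}. A solution space of dimension at least $2$ is found there too, by elimination and for linear maps. Also, the form at the end of our proof corresponds to the diagonal semilinear map used there when $\N(a_1)=\N(a_3)$.
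\end{remark}

\section{Further aspects of simple linear sets}
\label{further}

\subsection{The $\G$-class}

The \emph{$\G$-class} of $L_U$ counts the $\G$-orbits of subspaces $V$ with $L_V=L_U$, with no condition on $\dim_qV$. In \cite{CMP} the dimension of $V$ is determined by means of theorems on the number of directions of a function. For $n=4$ a direct count is enough. Together with Theorem \ref{main}, it shows that a linear set of rank $4$ of $\PG(1,q^4)$ with maximum field of linearity $\F_q$ has $\G$-class one.

\begin{proposition}
Let $U$ be a $4$-dimensional $\F_q$-subspace of $\F_{q^4}^2$ which is not an $\F_{q^2}$-subspace. If $L_V=L_U$, then $\dim_qV=4$.
\end{proposition}
\begin{proof}
Since $L_V$ misses a point, $\dim_qV\leq4$. Suppose that $\dim_qV\leq3$, so that $|L_U|\leq q^2+q+1$. Call $\dim_q(U\cap P)$ the weight of the point $P$. No point has weight $4$. A point of weight $3$ would force all other points of $L_U$ to have weight $1$, and then $|L_U|=q^3+1$, which is too large. Hence $|L_U|=q^3+q^2+q+1-qr$, where $r$ is the number of points of weight $2$, and so $r\geq q^2$.

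Choose coordinates in which $(1,0)$, $(0,1)$ and $(1,1)$ define points of weight $2$. Then $U=S\times S$ for a $2$-dimensional $\F_q$-subspace $S$ of $\F_{q^4}$, and $\la(1,m)\ra_{\F_{q^4}}$ has weight $2$ exactly when $mS\subseteq S$. These elements $m$ form a field which contains $\F_q$ and has $r-1>q$ elements. So it contains $\F_{q^2}$, and $U$ is an $\F_{q^2}$-subspace, a contradiction.
\end{proof}

\subsection{Smaller ranks and the trace function}

The same tools recover the other simple linear sets of rank $n$ of $\PG(1,q^n)$ given in \cite{CMP}.

\begin{remark}\rm
Let $n\leq3$ and $L_f=L_g$. As before we may assume $a_0=0$. For $n=2$ we have $f=ax^q$ and $\det D_f=-\N(a)$, so $g=f_\lambda$. For $n=3$ write $f=ax^q+(cx)^{q^2}$. The principal minors determine $ac$ and $\N(a)+\N(c)$, and the case $b=0$ of the proof of Proposition \ref{two} gives $g=f_\lambda$ or $g=(\hat f)_\lambda$. The symmetric bilinear forms on $W$ whose traces vanish on $U$ make up an $\F_q$-space of dimension at least $9-6=3$. A non-degenerate one maps $U$ onto $U^\perp$, as in Theorem \ref{main}. If there is none, then as in Lemma \ref{forms} they are the forms $z\,\ell({\bf u})\ell({\bf v})$ with $\ell$ fixed and $z$ ranging over $\F_{q^3}$. In that case $U=\ker\ell=U^\perp$.
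\end{remark}

\begin{remark}\rm
Let $n$ be arbitrary and $L_g=L_{\Tr}$, cf.\ \cite[Theorem 3.7]{CMP} and \cite{Pepe}. All entries of $D_{\Tr}$ are $1$. By Lemma \ref{minors}, the matrix $D_g=(d_{ij})$ satisfies $d_{ii}=d_{ij}d_{ji}=1$. For distinct $0,i,j$ it also satisfies $z+z^{-1}-2=0$ with $z=d_{0i}d_{ij}d_{j0}$, so $z=1$. Hence $d_{ij}=d_{i0}d_{0j}$ for all $i,j$, and $g$ has rank one. Thus $g(x)=\mu\Tr(\lambda x)$ with $\mu\lambda=d_{00}=1$, that is, $\lambda U_g=U_{\Tr}$.
\end{remark}

\end{document}
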